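# Stationarity suffices for conformal calibration guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal predictive systems issue sets of predictive distributions that contain a calibrated forecast when the data are exchangeable. The time series on which forecasts are made rarely have this property. We show that stationarity is enough, with no mixing condition and no error term in the guarantee. For outcomes with $K$ values, we turn an arbitrary forecaster into a predictive system that contains an exactly auto-calibrated forecast for every stationary sequence and every sample size $n$. Up to logarithmic factors, its expected thickness and its loss in Brier score are at most of order $n^{-1/2}$ for $K=2$ and $n^{-2/(K+1)}$ for $K\ge3$. These rates are minimax optimal. For $K\ge3$ they cannot be improved even for independent data, so exchangeability is worth at most a logarithmic factor. For bounded real-valued outcomes, we obtain exact auto-calibration with an integrated thickness that vanishes uniformly over all stationary laws. If thickness is measured uniformly on the real line, threshold calibration remains attainable with thin bands, whereas probabilistic calibration does not.

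## 1 Introduction

A probabilistic forecast is auto-calibrated if, conditionally on the forecast, the outcome has the predicted distribution. Without knowing the data generating process, one cannot expect to issue such a forecast. One can, however, issue a small set of distributions that is certain to contain one. Venn predictors do this for categorical outcomes (Vovk et al., 2003; Vovk and Petej, 2014), and conformal predictive systems give a similar but unconditional guarantee for real outcomes (Vovk et al., 2017). Allen et al. (2025) identified the common mechanism: any method that is calibrated on its training sample can be conformalized. See also van der Laan and Alaa (2025).

This mechanism needs exchangeability. Yet the main users of probabilistic forecasts, in meteorology, epidemiology and economics, work with serially dependent data. Existing results for time series mostly concern the coverage of prediction intervals. They hold up to an error that depends on the strength of the dependence (Chernozhukov et al., 2018; Oliveira et al., 2024; Barber and Pananjady, 2026; Zhai et al., 2026), or on average over time (Gibbs and Candès, 2021). Exact guarantees are available under other symmetries, such as Markov exchangeability (Vovk et al., 2022), and Jonkers and Ziegel (2026) treat distribution shifts by weighting. We know of no thin predictive system with an exact conditional calibration guarantee for all stationary sequences.

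In this paper we construct one. It takes the forecasts of an arbitrary model as input and contains an exactly auto-calibrated forecast. Its thickness and its loss of accuracy relative to the model attain the minimax rate up to logarithms. For three or more outcomes this is also the minimax rate for independent data.

The construction rests on a statement about individual sequences: one can announce thin sets sequentially so that, whatever happens, they admit a perfectly calibrated selection in hindsight. This connects to online calibration (Foster and Vohra, 1998; Kakade and Foster, 2008). For binary outcomes, Gupta and Ramdas (2022) and Arunachaleswaran et al. (2025) announce short intervals and select an endpoint after seeing the outcome, which leaves a small but nonzero calibration error. The optimal distance to calibration over $T$ binary rounds is of order $\sqrt T$ (Qiao and Zheng, 2024; Ji and Gu, 2026), and Hu et al. (2026) determine optimal rates for approximately recalibrating a given binary forecaster. A small distance to calibration does not say which forecasts must be moved, or how far. A predictive system has to bound each of these moves before the outcome is seen, and the moves must remove the error entirely. This is the main difficulty below.

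Section 2 states the main results, and Section 3 describes the construction. Section 4 treats real-valued outcomes, and Section 5 discusses limitations. All proofs are in Appendix A.

## 2 Conformalizing sequential predictions

### 2.1 Calibration and predictive systems

Let outcomes take values in $\{1,\dots,K\}$. Write $\Delta\subset\mathbb R^K$ for the probability simplex, $e_1,\dots,e_K$ for its vertices, and $|\cdot|$ for the $\ell_1$ norm. The data are pairs $Z_t=(H_t,Y_t)$, where $H_t\in\Delta$ is a given model's forecast of $Y_t$.

We call $Z_1,\dots,Z_{n+1}$ *stationary* if $(Z_1,\dots,Z_n)$ and $(Z_2,\dots,Z_{n+1})$ have the same law. Exchangeable sequences are stationary. If covariates and outcomes form a stationary time series, then $H_t$ may be any fixed function of the current covariate and the past, including a model refitted on a rolling window.

**Definition 1.** A *predictive system* maps $Z_1,\dots,Z_n,H_{n+1}$ and independent random numbers measurably to a crisp forecast $F\in\Delta$ and a *thickness* $D\in[0,2]$. It issues the set $\Pi=\{p\in\Delta:|p-F|\le D\}$. It *contains an auto-calibrated forecast* if, on an extension of the probability space, there is a random $G$ with
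$$G\in\Pi,\qquad \mathbb P(Y_{n+1}=j\mid G)=G_j,\quad j=1,\dots,K,\qquad\text{almost surely.}$$

As in Allen et al. (2025), $G$ may depend on $Y_{n+1}$, while $\Pi$ may not. Restricting to balls is harmless. The distribution functions in $\Pi$ form a band of height at most $D$, and a band of height $\tau$ around $F$ lies in the ball of radius $2K\tau$.

A system can be thin and calibrated while discarding the information in $H_{n+1}$, so we also measure accuracy. We use quadratic scores
$$S(p,y)=\|A(p-e_y)\|_2^2,$$
where the matrix $A$ is injective on vectors with sum zero and is scaled so that $\|A(e_i-e_j)\|_2^2\le2$ for all $i,j$. The Brier score and the normalized ranked probability score are examples. The *excess score* is
$$\mathcal E=\mathbb E\,[S(F,Y_{n+1})-S(H_{n+1},Y_{n+1})].$$

**Example 1.** Conformal binning can fail badly under stationarity. Let runs of $n$ zeros and $n$ ones alternate, with a uniformly random phase, and use a single bin. If the training data contain $s$ ones, the band for the probability of a one is $[s/(n+1),(s+1)/(n+1)]$. Each $s\in\{1,\dots,n-1\}$ is followed equally often by a zero and by a one. Hence any $G$ in the band has $\mathbb P(Y_{n+1}=1\mid G\ge3/4)\to1/2$.

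### 2.2 Sequential procedures

A *sequential procedure* with horizon $T$ outputs $(F_t,D_t)$ at times $t=1,\dots,T$. It uses $(h_s,y_s)_{s<t}$, $h_t$ and its own randomization.

**Definition 2.** The procedure is *in-sample calibrated* if, for every deterministic sequence $(h_t,y_t)_{t\le T}$, there are random $G_1,\dots,G_T\in\Delta$, depending measurably on the sequence, such that $|G_t-F_t|\le D_t$ almost surely and
$$\sum_{t=1}^T\mathbb E\,[\varphi(G_t)(e_{y_t}-G_t)]=0\quad\text{for all bounded measurable }\varphi:\Delta\to\mathbb R .$$

To conformalize such a procedure, let $T=n+1$ and draw $U$ uniformly from $\{1,\dots,T\}$. Feed the procedure the last $U-1$ training pairs followed by $H_{n+1}$, and issue its $U$-th output. This is a version of online-to-batch conversion (Cesa-Bianchi et al., 2004).

**Proposition 1.** *If the procedure is in-sample calibrated and the data are stationary, the resulting system contains an auto-calibrated forecast. Its expected thickness and excess score equal the expected time averages of $D_t$ and $S(F_t,Y_t)-S(H_t,Y_t)$ when the procedure is run on $Z_1,\dots,Z_T$.*

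### 2.3 Stationarity leads to conformal calibration guarantees

Put $\alpha_K=\min\{1/2,\,2/(K+1)\}$. Our main result is the following.

**Theorem 2.** *For all $K\ge2$ and $n\ge2$ there is a predictive system with the following property. For every stationary sequence $Z_1,\dots,Z_{n+1}$, it contains an auto-calibrated forecast, and*
$$\mathbb E D\le C_K\,n^{-\alpha_K}(\log n)^3,\qquad \mathcal E\le C_K\,n^{-\alpha_K},$$
*where $C_K$ depends only on $K$.*

The exponent cannot be improved.

**Theorem 3.** *There is $c>0$, depending only on $K$ and $A$, such that the following statements hold for all $n$.*

*(i) If a system contains an auto-calibrated forecast for every i.i.d. sequence, then $\max\{\mathbb ED,\mathcal E\}\ge c\,n^{-2/(K+1)}$ for some i.i.d. sequence.*

*(ii) If $K=2$ and a system contains an auto-calibrated forecast for every stationary sequence, then $\max\{\mathbb ED,\mathcal E\}\ge c\,n^{-1/2}$ for some stationary sequence.*

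**Remark 2.1.** Under exchangeability, conformal binning attains the rate in (i). Round $H_t$ randomly and without bias to a grid of mesh $\varepsilon$, and use the grid points as bins. The expected thickness is $O(\varepsilon^{1-K}/n)$, and the excess score is $O(\varepsilon^2+\varepsilon^{1-K}/n)$. Up to logarithms, the minimax values of $\max\{\mathbb ED,\mathcal E\}$ are therefore as follows.

| | $K=2$ | $K\ge3$ |
|---|---|---|
| exchangeable data | $n^{-2/3}$ | $n^{-2/(K+1)}$ |
| stationary data | $n^{-1/2}$ | $n^{-2/(K+1)}$ |

## 3 A predictive system with optimal thickness

The procedure chooses a preliminary forecast $\mu_t$ and rounds it to a grid. The rounding is designed so that the grid values would be almost calibrated in expectation if $y_t$ were drawn from $\mu_t$. We choose $\mu_t$ so that the actual outcomes deviate from this expectation no more than random outcomes would. The remaining deviations are removed in hindsight by moving outcomes between grid points, and $D_t$ reserves room for these moves.

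Fix a power of two $\varepsilon\le1/4$, and let $w=\varepsilon^2$.

### 3.1 Rounding

For $\mu\in\Delta$, put $u=\mu+(w,\dots,w)$. Round the coordinates of $u$, independently and without bias, to their neighbors in the set
$$\{wi^2:i=1,\dots,1/\varepsilon+1\}\subset[w,2).$$
Call the resulting law $\rho_\mu$; it is continuous in $\mu$. Let $\mathcal V$ be the set of points charged by some $\rho_\mu$.

If $a\le u_i\le b$ are adjacent grid values, then $b\le4a$ and $b-a\le3\sqrt{wu_i}$. Thus $u_i/4\le v_i\le4u_i$ on the support of $\rho_\mu$, and every $v\in\mathcal V$ satisfies $|v|\ge1/4$ and $\big||v|-1\big|\le4K\varepsilon$.

For each class $j$, define the size-biased law $\rho^j_\mu(v)=\rho_\mu(v)v_j/u_j$. Then
$$\rho_\mu^j\le4\rho_\mu,\qquad (v_j-4w)\rho_\mu(v)\le\mu_j\rho^j_\mu(v)\le v_j\rho_\mu(v).\tag{1}$$
Size-biasing affects only coordinate $j$ and makes it stochastically larger. We can therefore draw $V^0\sim\rho_\mu$ and $V^j\sim\rho^j_\mu$, $j=1,\dots,K$, jointly such that
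$$\mathbb E|V^j-V^0|=\operatorname{Var}(V^0_j)/u_j\le3w.\tag{2}$$

### 3.2 Cells

Let $\mathcal R=\{w,2w,4w,\dots,2\}$ be the set of *scales*. For $v\in\mathcal V$, let $\pi_j(v)\in[w,1]$ be the largest power of two not exceeding $v_j$.

For $r\in\mathcal R$, the *cell* $Q_{j,r}(v)$ consists of those $v'\in\mathcal V$ that satisfy $\pi_j(v')=\pi_j(v)$ and lie in the same half-open dyadic cube of side $r$ as $v$. Each cell carries three labels: its class $j$, its level $\pi=\pi_j(v)$ and its scale $r$. For fixed $j$ and $\pi$, the cells form a tree. Its leaves, at scale $w$, are single points.

A cell with $r=\pi$ is called a *block*. We write $R_j(v)$ for the block of class $j$ containing $v$. It consists of all points of $\mathcal V$ in the dyadic cube of side $\pi_j(v)$ that contains $v$.

For a cell $Q$ with labels $(j,\pi,r)$, define
$$\lambda_Q=\frac{w}{\min\{r,\pi\}},\qquad b_t(Q)=\sum_{v\in Q}v_j\rho_{\mu_t}(v),\qquad B_t(Q)=\sum_{s<t}b_s(Q).$$
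The cell is *young* at time $t$ if $B_t(Q)<2L/\lambda_Q$, and *old* otherwise. The constant $L$ is defined next.

### 3.3 The preliminary forecast

We use defensive forecasting (Levin, 1976; Chernov et al., 2010). For a cell $Q$ of class $j$, put $a=\mathbb 1\{y=j\}\rho_\mu^j(Q)$ and $c=\mu_j\rho^j_\mu(Q)$. Each of the following tests starts with capital one. At time $t$, its capital is multiplied by the stated function of $(\mu,y)=(\mu_t,y_t)$.

1. For each cell $Q$: $\exp\{\lambda_Qa-(\lambda_Q+\lambda_Q^2)c\}$ if $Q$ is old, and $1$ if $Q$ is young.
2. For each block and each power of two $\lambda\in[w,1]$: $\exp\{-\lambda a+(\lambda-\lambda^2)c\}$.
3. The single test $\exp\{S(\mu,y)-S(h_t,y)\}$.

Let $L$ be the logarithm of the number of tests. Since $\mathcal V$ has at most $(2/\varepsilon)^K$ points, $1\le L\le CK\log(1/w)$. Choose $\mu_t$ such that the total capital does not increase, whatever the value of $y_t$. Appendix A.2 shows that this is possible.

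### 3.4 The thickness

At time $t$, draw $(V_t^0,\dots,V_t^K)$ as in Section 3.1, with $\mu=\mu_t$. Independently, draw $\Lambda_t\in\mathcal R\cup\{4\}$ with
$$\mathbb P(\Lambda_t>r)=q_r:=\min\{1,12w/r\},\qquad r\in\mathcal R.$$
Define the *range*
$$m_t(j,v)=\max\big(\{\Lambda_t\}\cup\{2r:Q_{j,r}(v)\text{ is young at time }t\}\big).$$
For a block $R$ of level $\pi$, put $s_t(R)=\pi\sqrt{L/\max\{L,B_t(R)\}}$. The procedure outputs
$$F_t=\frac{V^0_t}{|V^0_t|},\qquad D_t=\min\Big\{2,\ 8\max_{j}\Big(|V_t^j-V_t^0|+19K\,m_t(j,V_t^j)+6\sum_{i=1}^Ks_t\big(R_i(V_t^j)\big)\Big)\Big\}.$$
Apart from the random term $\Lambda_t$, the set is thus large mainly when few similar forecasts have been made before. This agrees with the reading of thickness as epistemic uncertainty proposed by Allen et al. (2025).

**Theorem 4.** *The procedure is in-sample calibrated. For every sequence $(h_t,y_t)_{t\le T}$,*
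$$\frac1T\sum_{t}\mathbb ED_t\le CK^2w\log\frac1w+\frac{CKL\,\Gamma}{wT},\qquad \frac1T\sum_t\mathbb E\,[S(F_t,y_t)-S(h_t,y_t)]\le CK^2w+\frac LT .$$
*Here $C$ is an absolute constant, and $\Gamma=\sum_Q r\min\{r/\pi,1\}$, where the sum runs over all cells. Moreover,*
$$\Gamma\le C_K\log^2(1/w)\max\{1,\varepsilon^{3-K}\}\qquad\text{and}\qquad\Gamma\le CK\log(1/w)\,(2/\varepsilon)^K.\tag{3}$$

Theorem 2 follows from Proposition 1 and Theorem 4 by taking $w$ of order $T^{-\alpha_K}$ and using the first bound in (3). Theorem 4 itself makes no assumption on the data.

## 4 Real-valued outcomes

We now return to predictive systems in the form of bands $\Pi_\ell\le\Pi_u$, where both functions are increasing, $\Pi_\ell(-\infty)=0$ and $\Pi_u(\infty)=1$.

### 4.1 Auto-calibration

Let $Y_t\in[0,1]$, and let $H_t$ be a distribution function on $[0,1]$. Accuracy is measured by the continuous ranked probability score, $\operatorname{CRPS}(F,y)=\int_0^1(F(z)-\mathbb 1\{y\le z\})^2\,dz$.

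**Corollary 5.** *For each $n\ge3$ there are a band and a crisp distribution function $F$ within it with the following property. For every stationary sequence $(H_t,Y_t)$, the band contains an auto-calibrated distribution function for $Y_{n+1}$, and*
$$\mathbb E\int_0^1(\Pi_u-\Pi_\ell)\,dz\le C\,\frac{\log\log n}{\log n},\qquad \mathbb E\,[\operatorname{CRPS}(F,Y_{n+1})-\operatorname{CRPS}(H_{n+1},Y_{n+1})]\le C\,\frac{\log\log n}{\log n}.$$
*No system with this calibration guarantee makes both quantities $O(n^{-c})$ for some $c>0$, even if only i.i.d. sequences are considered.*

Auto-calibration implies isotonic, threshold, quantile and probabilistic calibration. Hence every notion studied by Allen et al. (2025) can be guaranteed under stationarity.

### 4.2 Uniform thickness

Allen et al. (2025) measure thickness by $\operatorname{th}(\Pi)$, the supremum of $\Pi_u-\Pi_\ell$ over $\mathbb R$, ignoring finitely many points. For this measure, stationarity separates the notions of calibration.

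Let $Y_t\in\mathbb R$, and let $X_t\in\{1,\dots,N\}$ be a bin label. Let $t_1>\dots>t_k$ be the training times with $X_t=X_{n+1}$. For $\eta>0$ and $q=e^{-\eta}$, define
$$\Pi_\ell(y)=(1-q)\sum_{i=1}^kq^i\,\mathbb 1\{Y_{t_i}\le y\},\qquad \Pi_u(y)=\Pi_\ell(y)+1-q+q^{k+1}.$$
This is conformal binning with exponential weights, and it needs no randomization.

**Proposition 6.** *For every stationary sequence $(X_t,Y_t)$, this band contains a distribution function $G$ that is threshold calibrated within bins:*
$$\mathbb P(Y_{n+1}\le y\mid G(y),X_{n+1})=G(y)\quad\text{almost surely, for all }y\in\mathbb R .$$
*If $\eta=\sqrt{N/(n+1)}$, then $\mathbb E\operatorname{th}(\Pi)\le2\sqrt{N/(n+1)}$. If $N=1$ and $\eta=\log(n+1)/(n+1)$, then $\operatorname{th}(\Pi)\le(1+\log(n+1))/(n+1)$.*

**Proposition 7.** *Suppose that a band contains a probabilistically calibrated distribution function for every stationary real-valued sequence without covariates. Then the supremum of $\mathbb E\operatorname{th}(\Pi)$ over these sequences is at least $1/2$.*

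The forecast in Proposition 6 has atoms, so its threshold calibration does not imply probabilistic calibration.

## 5 Discussion

Exact conformal calibration does not require the training data to be symmetric under permutations. Invariance under a time shift is enough, provided that in-sample calibration is achieved sequentially. For outcomes with at least three values, the weaker assumption leaves the minimax exponent unchanged.

As under exchangeability, the guarantee is marginal over the training data. In Theorem 2 it is also marginal over the randomization, and the thickness is small in expectation rather than always. The preliminary forecast is defined by a fixed point argument, and we make no claim about its computational cost or its empirical performance.

Three questions remain open. The first is whether the logarithms in Theorem 2 are needed. The second is the exact rate in Corollary 5. The third is whether, for real outcomes, threshold calibration can be guaranteed at a polynomial rate while retaining the accuracy of an arbitrary distributional forecaster.

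## Appendix A Proofs

### A.1 Proof of Proposition 1

Run the procedure on $Z_1,\dots,Z_T$. By stationarity, $(Z_{n+2-u},\dots,Z_{n+1})$ has the law of $(Z_1,\dots,Z_u)$ for each $u$. Hence $(F,D,Z_{n+1})$ has the law of $(F_U,D_U,Z_U)$, which proves the statements on thickness and score.

Integrating Definition 2 over the data gives $\mathbb E[\varphi(G_U)(e_{Y_U}-G_U)]=0$ for all $\varphi$. Draw $G$ from the conditional law of $G_U$ given $(F_U,D_U,Y_U)$, evaluated at $(F,D,Y_{n+1})$. Then $(F,D,Y_{n+1},G)$ has the law of $(F_U,D_U,Y_U,G_U)$. So $G\in\Pi$, and $G$ is auto-calibrated. ∎

### A.2 Proof of Theorem 4

Write $\rho_t=\rho_{\mu_t}$, $\rho^j_t=\rho^j_{\mu_t}$, $B(Q)=B_{T+1}(Q)$ and $W(v)=\sum_t\rho_t(v)$.

**Step 1: the tests.** Each factor in Section 3.3 has mean at most one when $y\sim\mu$. For the first two kinds, $a\in[0,1]$ has mean $c$, and the claim follows from $e^{\pm\lambda}-1\le\pm\lambda+\lambda^2$ for $\lambda\in[0,1]$. For the third, $S(\mu,y)-S(h_t,y)$ has mean $-\|A(\mu-h_t)\|_2^2$ and ranges over an interval of length at most $2\sqrt2\,\|A(\mu-h_t)\|_2$. Hoeffding's lemma gives the claim.

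Let $C_y$ be the closed set of $\mu$ for which the outcome $y$ does not increase the total capital. By the above, each $\mu$ lies in $C_y$ for some $y$ with $\mu_y>0$. The Knaster–Kuratowski–Mazurkiewicz lemma states that closed sets with this property have a common point. Let $\mu_t$ be the lexicographically smallest one, which is a measurable choice.

Every test therefore ends with capital at most $e^L$. For a cell $Q$ of class $j$, let $a_t(Q)=\mathbb 1\{y_t=j\}\rho^j_t(Q)$ and $a(Q)=\sum_ta_t(Q)$. Using (1), for all cells $Q$, blocks $R$ and powers of two $\lambda\in[w,1]$,
$$\sum_{t:\,Q\text{ old}}a_t(Q)\le(1+\lambda_Q)\sum_{t:\,Q\text{ old}}b_t(Q)+\frac L{\lambda_Q},\tag{4}$$
$$a(R)\ge\Big(1-\lambda-\frac{4w}\pi\Big)B(R)-\frac L\lambda,\tag{5}$$
$$\sum_t\big(S(\mu_t,y_t)-S(h_t,y_t)\big)\le L.\tag{6}$$

**Step 2: items.** An *item* is a triple $(t,v,m)$. It has class $j=y_t$, origin $v$, range $m$ and mass $\rho_t^j(v)\,\mathbb P(m_t(j,v)=m)$. The items of each time $t$ have total mass one.

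We will distribute the mass of every item over destinations. If $m\le2$, the permitted destinations are the points of $Q_{j,m}(v)$. If $m=4$, they are the points of $Q_{j,2}(v)$, and the mass may also be *discarded*.

For a cell $Q$ with labels $(j,\pi,r)$, let $N(Q)$ be the mass of the items of class $j$ with origin in $Q$ and range at most $r$. Such items arise only when $Q$ is old and $\Lambda_t\le r$. Suppose that $N(Q)>0$. Then $q_r<1$, and the times at which $Q$ is young contribute at least $2L/\lambda_Q$ to $B(Q)$. So (4) gives
$$B(Q)\ge\frac{2L}{\lambda_Q},\qquad N(Q)\le(1-q_r)\Big((1+\lambda_Q)B(Q)-\frac L{\lambda_Q}\Big).\tag{7}$$

We use the following fact twice. Suppose that the leaves of a finite tree have capacities, and that each node carries a mass to be distributed over the leaves below it. This is possible if, for every node, the mass carried by it and its descendants is at most the total capacity below it. Indeed, one can place the masses from the bottom of the tree upwards. Dyadic transport of this kind is familiar from optimal matching (Ajtai et al., 1984).

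**Step 3: allocation to blocks.** Fix $j$ and $\pi$. Consider the tree of cells with $r\ge\pi$, whose leaves are the blocks, and give each block $R$ the capacity $(1+w/\pi)B(R)$. Attach an item with $m\le2$ to $Q_{j,\max\{m,\pi\}}(v)$, and discard the items with $m=4$ for the moment. These cells have $\lambda_Q=w/\pi$, so (7) gives $N(Q)\le(1+w/\pi)B(Q)$. Hence an allocation to blocks within the capacities exists.

Among all such allocations, now also allowing items with $m=4$ to be placed, take one that maximizes the mass placed in the block of its origin. Let $\theta_RB(R)$ be the mass placed in $R$. If $B(R)=0$, then $a(R)=0$ by (1), and we set $\theta_R=1$.

If $R$ is not full, then all mass originating in $R$ is placed in $R$, since otherwise some of it could be moved back. Thus $\theta_RB(R)\ge\min\{a(R),B(R)\}$. When $B(R)>0$, (5) gives
$$1-\lambda-\frac{4w}\pi-\frac L{\lambda B(R)}\le\theta_R\le1+\frac w\pi\quad\text{for all powers of two }\lambda\in[w,1].\tag{8}$$

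**Step 4: allocation within a block.** Give each $v\in R$ the capacity $\theta_Rv_jW(v)$. A cell $Q\subseteq R$ then has capacity $\theta_RB(Q)$. Attach the items in $R$ with $m<\pi$ to $Q_{j,m}(v)$, and attach all other mass placed in $R$ to $R$ itself.

Let $Q\subseteq R$ have scale $r<\pi$ and $N(Q)>0$. Put $\lambda=\lambda_Q=w/r$, so that $q_r=12\lambda$. By (7), and since $L/\lambda\le B(Q)/2$,
$$N(Q)\le(1+\lambda-q_r)B(Q)-\frac L\lambda+\frac{q_r}2B(Q)=(1-5\lambda)B(Q)-\frac L\lambda\le\theta_RB(Q).$$
The last inequality uses (8), $w/\pi\le\lambda$ and $B(Q)\le B(R)$.

Hence the mass in $R$ can be distributed over permitted destinations. This mass equals the total capacity of $R$, so every capacity is filled exactly.

Do this for all classes and levels. Each $v\in\mathcal V$ then receives exactly the mass $x_j(v)W(v)$ of class $j$, where
$$x_j(v)=\theta_{R_j(v)}\,v_j .$$
All allocations solve finite linear programs, so they can be chosen measurably in the sequence.

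**Step 5: calibration.** At time $t$, the randomization selects the item with $v=V_t^{y_t}$ and $m=m_t(y_t,v)$. Each item is selected with probability equal to its mass. Draw a destination according to the allocation of the selected item. Set $G_t=x(v')/|x(v')|$ if the destination is $v'$, and $G_t=e_{y_t}$ if the mass is discarded.

The mass arriving at $v'$ has class proportions $x(v')/|x(v')|$, so its total contribution to the sum in Definition 2 is zero. Discarded mass also contributes zero. This proves the calibration identity.

**Step 6: containment.** Let $R$ be a block with $B(R)>0$, and put $s=\sqrt{L/B(R)}$. If $s\le1$, apply (8) with the smallest power of two $\lambda\ge\max\{s,w\}$. If $s>1$, use $\theta_R\ge0$. In both cases,
$$|1-\theta_R|\le3\min\{1,s\}+6w/\pi.$$
Since $B(R)\ge B_t(R)$ and $v'_i<2\pi_i(v')$, it follows that
$$|x_i(v')-v'_i|\le12w+6s_t(R_i(v'))\quad\text{for all }i,\ t\text{ and }v'.$$

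Consider the selected item $(t,v,m)$. If $m=4$, then $D_t=2$ and there is nothing to prove. Otherwise its origin $v$ and its destination $v'$ lie in a common dyadic cube of side $m$. For each class $i$ there are two cases.

- If $\pi_i(v')\le m$, then $s_t(R_i(v'))\le m$.
- If $\pi_i(v')>m$, then the common cube lies in the cube that defines $R_i(v')$, so $R_i(v')=R_i(v)$.

Since $m\ge w$, we obtain
$$|x(v')-v|\le19Km+6\sum_is_t(R_i(v)).$$
For nonzero, nonnegative vectors we have $\big|\,x/|x|-x'/|x'|\,\big|\le2|x-x'|/|x'|$. Taking $x'=V_t^0$ and using $|V_t^0|\ge1/4$ gives $|G_t-F_t|\le D_t$. The procedure is therefore in-sample calibrated.

**Step 7: thickness.** Bound the maximum in $D_t$ by the sum over $j$, and use $\rho^j_t\le4\rho_t$. By (2) and $\mathbb E\Lambda_t\le w+12w\,\#\mathcal R$,
$$\sum_t\mathbb ED_t\le CK^2Tw\log\frac1w+CK\sum_Qr\sum_{t:\,Q\text{ young}}\rho_t(Q)+CK\sum_R\sum_ts_t(R)\rho_t(R).$$
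Note that $\pi\rho_t(Q)\le b_t(Q)\le2\pi\rho_t(Q)\le2$. For a cell $Q$, this gives
$$r\sum_{t:\,Q\text{ young}}\rho_t(Q)\le\frac r\pi\Big(\frac{2L}{\lambda_Q}+2\Big)\le\frac{4L}w\,r\min\{r/\pi,1\}.$$
For a block $R$, we have $B_{t+1}(R)\le3\max\{L,B_t(R)\}$. Writing $W(R)=\sum_{v\in R}W(v)$, we get
$$\sum_ts_t(R)\rho_t(R)\le\sqrt{3L}\sum_t\frac{b_t(R)}{\sqrt{B_{t+1}(R)}}\le2\sqrt{3LB(R)}\le2\sqrt{6L\pi W(R)}\le wW(R)+\frac{6L\pi}w ,$$
where terms with $b_t(R)=0$ are omitted. Finally, $\sum_RW(R)=KT$ and $\sum_R\pi\le\Gamma$. This proves the bound on the thickness.

**Step 8: counting cells.** There are at most $K\,\#\mathcal R\,\#\mathcal V$ cells, which gives the second bound in (3).

For the first bound, fix $(j,\pi,r)$ and let $\bar r=\max\{r,\varepsilon\}$. In any one coordinate, at most $2/\bar r$ dyadic intervals of length $r$ meet the grid. Every $v\in\mathcal V$ has a coordinate $v_i\ge1/(4K)$, and we count separately for each $i$.

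Given the intervals of the other coordinates, the bound $\big||v|-1\big|\le4K\varepsilon$ confines $v_i$ to an interval of length $9K\bar r$. Above $1/(4K)$, the grid has spacing at least $\varepsilon/\sqrt K$. So there are $O_K(1)$ possibilities for the dyadic interval of $v_i$.

If $i\ne j$, coordinate $j$ has at most $\max\{1,\pi/r\}$ possible intervals, and $K-2$ further coordinates remain. If $i=j$, then $K-1$ coordinates remain, but $\pi\ge1/(8K)$, so that $2/\bar r\le16K\pi/r$. In either case, the number of cells with these labels is at most
$$C_K\max\{1,\pi/r\}\,\bar r^{\,2-K}.$$
Their contribution to $\Gamma$ is at most $C_K\,r\,\bar r^{\,2-K}\le C_K'\max\{1,\varepsilon^{3-K}\}$. Summing over the $O(K\log^2(1/w))$ labels proves (3).

**Step 9: score.** Omit the index $t$. Let $\xi=V^0-\mu$ and $\zeta=\sum_i\xi_i$. Then $\mathbb E\xi=(w,\dots,w)$ and $\mathbb E|\xi|^2\le CK^2w$. Since $1+\zeta=|V^0|\ge1/4$,
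$$F-\mu=\frac{\xi-\zeta\mu}{1+\zeta}=(\xi-\zeta\mu)-\zeta(F-\mu),\qquad |F-\mu|\le8|\xi|.$$
Hence $\mathbb E|F-\mu|^2$ and $|\mathbb EF-\mu|$ are both at most $CK^2w$. For vectors $z$ with sum zero we have $\|Az\|_2\le|z|$. Thus, for every $y$,
$$\mathbb ES(F,y)-S(\mu,y)\le2\sqrt2\,|\mathbb EF-\mu|+\mathbb E|F-\mu|^2\le CK^2w.$$
Adding (6) completes the proof. ∎

### A.3 Proof of Theorem 3

Constants may depend on $K$ and $A$. Let $\psi(p,y)=\langle f(p),e_y-p\rangle$ be $\ell$-Lipschitz in $p$. Auto-calibration gives $\mathbb E\psi(G,Y_{n+1})=0$, and therefore
$$|\mathbb E\psi(F,Y_{n+1})|\le\ell\,\mathbb ED.\tag{9}$$

*Part (i).* We use a hypercube construction in the manner of Assouad's lemma. Write $\langle z,z'\rangle_A=\langle Az,Az'\rangle$, and fix a vector $g$ with sum zero and $\|g\|_A=1$. Let $\delta=c_0n^{-1/(K+1)}$ for a small constant $c_0$. Choose $N\ge c\,\delta^{1-K}$ points $h_1,\dots,h_N\in\Delta$ with coordinates at least $1/(2K)$ and mutual distances at least $4\delta$ in $\|\cdot\|_A$.

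For $\sigma\in\{\pm1\}^N$, generate i.i.d. pairs as follows. Draw $I$ uniformly from $\{1,\dots,N\}$, set $H=h_I$, and draw $Y$ from $p_I=h_I+\delta\sigma_Ig$. Below, $I$ refers to the test point, and expectations include an average over uniformly distributed $\sigma$.

Changing one sign changes the law of the training data by at most $Cn\delta^2/N$ in Kullback–Leibler divergence. Let $\bar\sigma$ be the conditional mean of $\sigma_I$ given $I$ and the training data. By Pinsker's inequality, for small enough $c_0$,
$$\mathbb E\bar\sigma^2\le\mathbb E|\bar\sigma|\le C\sqrt{n\delta^2/N}\le\beta:=1/54.$$
Put $\xi=F-h_I$ and $V=\mathbb E\|\xi\|_A^2$. Then $|\mathbb E\,\sigma_I\langle g,\xi\rangle_A|\le\sqrt{\beta V}$. The averaged excess score is therefore
$$V-2\delta\,\mathbb E\,\sigma_I\langle g,\xi\rangle_A\ge V/2-2\beta\delta^2.$$
If it is at least $\beta\delta^2$, we are done. Otherwise $V\le6\beta\delta^2$. In that case, define
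$$f_\sigma(p)=\sum_i\sigma_i\min\{1,(2-\|p-h_i\|_A/\delta)_+\},\qquad\psi_\sigma(p,y)=f_\sigma(p)\langle g,e_y-p\rangle_A .$$
Then $|f_\sigma|\le1$, and $\psi_\sigma$ is $C/\delta$-Lipschitz. If $\|\xi\|_A\le\delta$, then $f_\sigma(F)=\sigma_I$. Otherwise,
$$|f_\sigma(F)-\sigma_I|\,\|p_I-F\|_A\le4\|\xi\|_A^2/\delta.$$
Consequently,
$$\mathbb E\psi_\sigma(F,Y_{n+1})=\mathbb Ef_\sigma(F)\langle g,p_I-F\rangle_A\ge\delta-\sqrt{\beta V}-4V/\delta\ge\delta/2 .$$
By (9), $\mathbb ED\ge c\,\delta^2$ for some $\sigma$.

*Part (ii).* The argument is related to that of Ji and Gu (2026), who also combine a drifting mean with constant and affine tests. Here the sequence must be stationary, so we use a drift that ignores the forecaster and then repeat the sequence periodically.

Code the outcomes as $0$ and $1$, and identify a forecast with the probability of a one. The score is then a positive multiple of $(p-y)^2$. Let $\tau$ be the supremum of $\max\{\mathbb ED,\mathcal E\}$ over stationary sequences.

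Put $\eta=1/(8\sqrt n)$ and $h_1=1/2$. For $t\le n$, draw $y_t\sim\mathrm{Bernoulli}(h_t)$ and set
$$h_{t+1}=h_t+\eta_t(y_t-h_t),\qquad\eta_t=\eta\,\mathbb 1\{|h_t-1/2|\le1/8\}.$$
Then $h_1,\dots,h_{n+1}$ is a martingale in $[1/4,3/4]$, and $\mathbb E(h_{n+1}-1/2)^2\le1/256$. By Chebyshev's inequality, all $\eta_t$ equal $\eta$ with probability at least $3/4$. Hence
$$\mathbb E\sum_{t\le n}\eta_th_t(1-h_t)\ge\sqrt n/64.\tag{10}$$

Append $n$ pairs $(0,0)$ to $(h_t,y_t)_{t\le n}$, repeat the resulting sequence with period $2n$, and choose a uniformly random phase. For each realization of $y_1,\dots,y_n$, this defines a stationary law.

Let $F_t$ be the crisp forecast at phase $t$, and let $\bar F_t$ be its average over the system's randomization. For $t\le n$, the training window contains only appended pairs and the pairs with indices below $t$. So $F_t$ depends on the outcomes only through $y_1,\dots,y_{t-1}$. Averaging the excess score over realizations therefore gives
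$$\sum_{t\le n}\mathbb E(F_t-h_t)^2+\sum_{n<t\le2n}\mathbb EF_t^2\le Cn\tau.\tag{11}$$

Let $\chi(p)=\min\{1,(16p-1)_+\}$. By (11),
$$\sum_{t\le2n}\mathbb E\,\big|\chi(F_t)-\mathbb 1\{t\le n\}\big|\le Cn\tau.$$
Apply (9) to $\chi(p)(y-p)$ and to $p\,\chi(p)(y-p)$, separately for each realization, and then average. With $J=\sum_{t\le n}(y_t-\bar F_t)$, this yields
$$\mathbb E|J|\le Cn\tau,\qquad\Big|\mathbb E\sum_{t\le n}F_t(y_t-F_t)\Big|\le Cn\tau.\tag{12}$$

For $t\le n$, we have
$$\mathbb E\,h_t(y_t-\bar F_t)=\mathbb EF_t(y_t-F_t)+\mathbb E(F_t-h_t)^2.$$
By the martingale property,
$$\mathbb E\,h_{n+1}(y_t-\bar F_t)=\mathbb E\,h_{t+1}(y_t-\bar F_t)=\mathbb E\,h_t(y_t-\bar F_t)+\mathbb E\,\eta_th_t(1-h_t).$$
Summing over $t$ and using (10) and (12), we obtain
$$Cn\tau\ge\mathbb E\,h_{n+1}J\ge\sqrt n/64-Cn\tau.$$
Thus $\tau\ge c\,n^{-1/2}$. ∎

### A.4 Proof of Corollary 5

We may assume that $n$ is large. Let $K=\lfloor\log n/(5\log\log n)\rfloor$, and let $\varepsilon$ be the largest power of two not exceeding $K^{-2}$. Discretize outcomes and forecasts using the intervals $[0,1/K],(1/K,2/K],\dots,(1-1/K,1]$, and take $(Ap)_k=K^{-1/2}\sum_{i\le k}p_i$.

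Since $(2/\varepsilon)^K\le n^{2/5+o(1)}$, Proposition 1 and Theorem 4, with the second bound in (3), give a system $(F',D)$ for the discretized outcome with expected thickness and excess score $O(1/K)$. Let $G'$ be its auto-calibrated forecast, and put $P_k=\sum_{i\le k}F'_i$. For $z\in[(k-1)/K,k/K)$, define
$$\Pi_\ell(z)=(P_{k-1}-D/2)_+,\qquad\Pi_u(z)=\min\{1,P_k+D/2\}.$$
Both bounds are $0$ for $z<0$ and $1$ for $z\ge1$. Then $\int_0^1(\Pi_u-\Pi_\ell)\,dz\le D+1/K$.

Let $G$ be the conditional distribution function of $Y_{n+1}$ given $G'$. It is auto-calibrated by the tower property. Its interval probabilities equal $G'$, so it lies in the band.

Let $F$ interpolate the points $(k/K,P_k)$ linearly. The integrand of the CRPS has total variation at most $2$, and the discrete score is a Riemann sum for it. The two scores therefore differ by at most $2/K$, which proves the upper bounds.

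For the last claim, fix $K$ and restrict outcomes and the forecasts $H_t$ to $K$ equally spaced points including $0$ and $1$. On such forecasts the CRPS is a quadratic score. Replace $F$ by its average over each gap between these points. By Jensen's inequality, this does not increase its CRPS.

An auto-calibrated forecast is supported on the $K$ points. If it lies in the band, it is therefore within $\ell_1$ distance $2K\int_0^1(\Pi_u-\Pi_\ell)\,dz$ of the averaged forecast. Theorem 3(i) now excludes any rate $n^{-c}$ with $c>2/(K+1)$, and $K$ is arbitrary. ∎

### A.5 Proofs of Propositions 6 and 7

*Proof of Proposition 6.* We enclose a stationary recursion between its extreme initial conditions, as in coupling from the past (Propp and Wilson, 1996).

Extend the data to a two-sided stationary sequence, for instance a Markov chain of order $n$. Define
$$\theta_t^x(y)=(1-q)\sum_iq^{i-1}\mathbb 1\{Y_{t_i}\le y\},$$
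where $t_1>t_2>\cdots$ are all times before $t$ with label $x$. By Poincaré recurrence, $\theta_t^{X_t}$ is almost surely a distribution function. For $s\in[0,\eta]$, put
$$G_s(y)=e^{-s}\theta_{n+1}^{X_{n+1}}(y)+(1-e^{-s})\mathbb 1\{Y_{n+1}\le y\}.$$
The terms with $i>k$ have total weight $q^k$ in $\theta_{n+1}^{X_{n+1}}$. Hence every $G_s$ lies in the band.

We have $\partial_sG_s(y)=\mathbb 1\{Y_{n+1}\le y\}-G_s(y)$ and $G_\eta=\theta_{n+2}^{X_{n+1}}$. So for a continuous function $\varphi$ with antiderivative $\Phi$,
$$\Phi(\theta^x_{n+2}(y))-\Phi(\theta_{n+1}^x(y))=\mathbb 1\{X_{n+1}=x\}\int_0^\eta\varphi(G_s(y))\big(\mathbb 1\{Y_{n+1}\le y\}-G_s(y)\big)\,ds .$$
The left side has mean zero by stationarity. Thus $G=G_s$, with $s$ independent and uniform on $[0,\eta]$, has the stated calibration property.

The thickness is at most $\eta+q^{k+1}$, and $k=n$ if $N=1$. For general $N$, let $k_t$ count the times in $\{1,\dots,t-1\}$ with label $X_t$. By stationarity, $k=k_{n+1}$ is stochastically larger than each $k_t$ with $t\le n+1$. Therefore
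$$\mathbb Eq^{k+1}\le\frac1{n+1}\,\mathbb E\sum_{t=1}^{n+1}q^{k_t+1}\le\frac N{n+1}\cdot\frac q{1-q}\le\frac N{\eta(n+1)} .$$
The two choices of $\eta$ give the stated bounds. ∎

*Proof of Proposition 7.* Probabilistic calibration requires $\mathbb P(G(Y_{n+1}-)<\alpha)\ge\alpha$ for all $\alpha\in(0,1)$. Hence $\mathbb E\,G(Y_{n+1}-)\le1/2$. Also, every band satisfies $\Pi_\ell(\infty)\ge1-\operatorname{th}(\Pi)$.

Fix $\gamma>0$ and an integer $P>n$. Choose $y_1,\dots,y_n$ arbitrarily. For $n<t\le P$, choose $y_t$ so large that the band built from $y_{t-n},\dots,y_{t-1}$ satisfies
$$\mathbb E\,\Pi_\ell(y_t-1)\ge\mathbb E\,\Pi_\ell(\infty)-\gamma.$$
Repeat $y_1,\dots,y_P$ periodically with a uniformly random phase. For this stationary sequence,
$$\tfrac12\ge\mathbb E\,\Pi_\ell(Y_{n+1}-1)\ge1-\mathbb E\operatorname{th}(\Pi)-\gamma-n/P.$$
Letting $\gamma\to0$ and $P\to\infty$ proves the claim. ∎
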